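\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\tilde u}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The exact first-order effect of contact impedance]{Electrode modelling: The exact first-order effect of contact impedance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
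The shunt model of electrical impedance tomography is the limit of the complete electrode model as the contact impedances $z$ tend to zero. For smooth data, Dard\'e and Staboulis bounded the modelling error by $O(z^s)$ for the potential and by $O(z^{2s})$ for the voltages, for every $s<\frac12$. We show that the exact orders are $z^{1/2}$ and $z\log(1/z)$, identify the leading coefficients, and give an explicit formula for the voltage error with remainder $o(z)$. The results hold in every dimension and for electrodes with merely Lipschitz edges. The conductivity may be anisotropic, and it and the boundary normal need only be Dini continuous near the electrodes. The Dini condition on the conductivity cannot be weakened. For measurable conductivities on Lipschitz domains we determine the voltage error up to constant factors.
\end{abstract}

\maketitle

\section{Introduction}

In \emph{electrical impedance tomography} (EIT), currents are driven into a body through surface electrodes, and the resulting voltages are used to recover its conductivity $\sigma$. The standard description of this measurement is the \emph{complete electrode model} (CEM) \cite{Cheng,SCI}. It couples the equation ${\rm div}(\sigma\nabla u)=0$ to the voltage $U_m$ of the electrode $E_m$ through the condition
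\[
u+z_m\,\nu\cdot\sigma\nabla u=U_m\qquad\text{on }E_m,
\]
where $z_m>0$ is the contact impedance. Setting $z_m=0$ gives the \emph{shunt model} (SM), whose solution we denote by $(u_0,U_0)$.

Dard\'e and Staboulis \cite{DS} proved that the CEM converges to the SM as $z_+=\max_m z_m\to0$. In dimensions two and three, with the boundary, the electrode edges and the conductivity all of class $C^\infty$, they obtained
\begin{equation}\label{eq:DS}
\|u-u_0\|_{H^1(\Omega)}=O(z_+^s),\qquad |U-U_0|=O(z_+^{2s}),\qquad s<\tfrac12 .
\end{equation}
The purpose of this work is to replace these bounds by asymptotic equalities, and to find out how much smoothness is really needed.

More is known for related problems. For the Laplacian in a smooth planar domain with fixed Robin data, Costabel and Dauge \cite{CD} gave a complete expansion and the optimal rates $z^{1/2}$ and $z\log(1/z)$. Gravina and Leoni \cite{GL} derived a two-term expansion of the energy, also in the plane, with a constant defined by an auxiliary minimization problem. For a segment or a disc in the boundary of a half-space, Gu\'erin, Dolgushev, B\'enichou and Voituriez \cite{GDBV} computed two terms by matched asymptotics and the Wiener--Hopf method. When the Robin condition holds on the whole boundary of a rough domain, David et al.\ \cite{David} estimated the change in total flux from both sides. We know of no earlier proof of a sharp rate for the mixed problem in dimension three or higher, even for smooth data.

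Let us describe the results. Let $I$ be the current pattern and $j=\nu\cdot\sigma\nabla u_0$ the current density of the SM. The density blows up at the electrode edges and in general just fails to be square integrable. For isotropic $\sigma$, our main result (Theorem~\ref{thm:main}) reads
\begin{equation}\label{eq:intro}
I\cdot(U-U_0)=\sum_m z_m\int_{\{x\in E_m\,:\,\rho_m(x)>\kappa z_m\}}j^2\rd S+o(z_+),
\qquad \kappa=\frac1{4\ee^{1+\gamma}},
\end{equation}
where $\rho_m(x)=\min_{p\in\partial E_m}|x-p|/\sigma(p)$ and $\gamma$ is Euler's constant. By polarization this determines $U-U_0$ up to $o(z_+)$. Moreover, there are matrices $K_m\ge0$ with positive definite sum such that
\[
U-U_0\sim\sum_m z_m\log(1/z_m)K_mI,\qquad
\int_\Omega\sigma\nabla(u-u_0)\cdot\nabla(u-u_0)\rd x\sim\sum_m z_m\,I\cdot K_mI .
\]
Thus the first bound in \eqref{eq:DS} holds at $s=\frac12$ and the second one fails there. The edges need only be Lipschitz, which covers rectangular electrodes. The conductivity and the normal need only be Dini continuous near the electrodes. Without any continuity, the voltage error is comparable to the energy of capacitary potentials in layers of thickness $z_m$ (Theorem~\ref{thm:rough}). This is an analogue for the CEM of the estimate in \cite{David}.

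The main difficulty is that no expansion in singular functions is available along a Lipschitz edge. We use instead the energy--momentum tensor of the shunt potential, whose divergence concentrates on the edge as a vector measure. A rigidity argument shows that the edge is flat, and the potential two-dimensional, at almost every point for this measure. The error is then assembled from copies of one planar problem. One-sided translations were used for mixed problems by Savar\'e \cite{Savare}, and our localization is the IMS method of spectral theory \cite{CFKS}. The planar problem is the boundary layer of \cite{CD,GL,GDBV}, and we solve it with the factorization used in \cite{GDBV}. Related Lipschitz theory for the fractional Laplacian has been developed in \cite{CFR}; it is not used here.

The models are defined in Sec.~\ref{sec:model}. Sec.~\ref{sec:rough} treats measurable conductivities, and the exact asymptotics are proved in Sec.~\ref{sec:Dini}. Sec.~\ref{sec:ex} contains an explicit example and counterexamples, and Sec.~\ref{sec:con} concludes.

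\section{Complete electrode model}\label{sec:model}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected Lipschitz domain. The electrodes $E_1,\dots,E_M$, $M\ge2$, are relatively open subsets of $\partial\Omega$ with disjoint closures and nonempty edges $\Sigma_m=\partial E_m$. The conductivity $\sigma\colon\Omega\to\R^{n\times n}$ is measurable, symmetric, bounded and uniformly positive definite. We write $x=(x_1,y,x_n)$ with $y\in\R^{n-2}$, and always assume the following.
\begin{itemize}
\item[(L)] Every point of $\Sigma_m$ has a bi-Lipschitz chart in which
\begin{equation}\label{eq:chart}
\Omega=\{x_n>0\},\qquad E_m=\{x_n=0,\ x_1>\phi(y)\},\qquad \phi\text{ Lipschitz}.
\end{equation}
\end{itemize}
For $n=2$ the variable $y$ is absent and $\phi$ is a constant. In Sec.~\ref{sec:Dini} we also assume:
\begin{itemize}
\item[(D)] Near $\bigcup_m\overline E_m$, the conductivity is Dini continuous and $\partial\Omega$ is of class $C^{1,\rm Dini}$. The charts in (L) can be chosen to be $C^{1,\rm Dini}$ diffeomorphisms.
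\end{itemize}
Dini continuity means having a modulus of continuity $\omega$ with $\int_0^1\omega(t)\rd t/t<\infty$. H\"older continuous functions qualify. Constants $c,C>0$ do not depend on $z$ or $I$, and $\asymp$ denotes comparability up to such constants.

Let $\R^M_\diamond$ be the space of vectors with zero sum and $\Hb^1=H^1(\Omega)\oplus\R^M_\diamond$, with its natural norm $\|\cdot\|$. For $\V=(v,V)\in\Hb^1$ we always write $\varphi_m=V_m-v$. Define
\[
a(v,v')=\int_\Omega\sigma\nabla v\cdot\nabla v'\rd x,\qquad
B(\V,\V')=a(v,v')+\sum_m\frac1{z_m}\int_{E_m}\varphi_m\varphi_m'\rd S .
\]
Square brackets denote quadratic forms, as in $B[\V]=B(\V,\V)$. By \cite{SCI},
\begin{equation}\label{eq:coer}
\|\V\|^2\le C\Big(a[v]+\sum_m\|\varphi_m\|^2_{L^2(E_m)}\Big).
\end{equation}
Given $I\in\R^M_\diamond$, the CEM solution $\U=(u,U)\in\Hb^1$ satisfies $B(\U,\V)=I\cdot V$ for all $\V\in\Hb^1$. The SM solution $\U_0=(u_0,U_0)$ solves the same problem in the subspace where $\varphi_m=0$ on $E_m$ for all $m$. Adding one constant to $v$ and to all $V_m$ changes neither side, so test pairs need not have zero sum. The measurement maps $R(z)\colon I\mapsto U$ and $R_0\colon I\mapsto U_0$ are symmetric operators on $\R^M_\diamond$.

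The current density of the SM is the functional $\langle j,\varphi\rangle=a(u_0,\varphi)$ on $H^1(\Omega)$. It depends only on the values of $\varphi$ on the electrodes. Let $\pi_m$ be any Lipschitz function equal to one on $E_m$ and to zero on the other electrodes, and set
\[
\ell(\V)=\sum_m\langle j,\pi_m\varphi_m\rangle,\qquad D(z)=I\cdot(R(z)-R_0)I .
\]
We write $\|\cdot\|_*$ for the norm dual to $B[\,\cdot\,]^{1/2}$.

\begin{lemma}\label{lem:dual}
The error $\E=\U-\U_0$ satisfies $B(\E,\cdot)=\ell$, and
\begin{equation}\label{eq:dual}
D(z)=B[\E]=\|\ell\|_*^2=\max_\V\big(2\ell(\V)-B[\V]\big).
\end{equation}
Moreover, for all $t>0$,
\begin{equation}\label{eq:concave}
D(tz)-tD(z)\le(1-t)\,a[u-u_0].
\end{equation}
\end{lemma}

\begin{proof}
Testing the SM with $\pi_m$ gives $\langle j,\pi_m\rangle=I_m$. Hence $\ell(\V)=I\cdot V-a(u_0,v)=B(\E,\V)$. Since $\ell(\U_0)=0$, we get $B[\E]=B(\U,\E)=D(z)$, and \eqref{eq:dual} follows. Write $B=a+b$. Then
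\[
2\ell(\V)-a[v]-\tfrac1t b[\V]=2a(u-u_0,v)-a[v]+2b(\E,\V)-\tfrac1t b[\V]\le a[u-u_0]+t\,b[\E].
\]
The maximum of the left side is $D(tz)$, and $b[\E]=D(z)-a[u-u_0]$.
\end{proof}

\section{Convergence to the shunt model}\label{sec:rough}

\subsection{Boundary estimates}

Fix $m$. Volume integrals and suprema over balls refer to their intersections with $\Omega$. Let $O$ be an open set that meets no other electrode. We call $h$ a \emph{solution in $O$} if it is locally $H^1$ on $O\cap\overline\Omega$, vanishes on $O\cap E_m$, and satisfies $a(h,\varphi)=0$ for all $\varphi\in H^1(\Omega)$ that have compact support in $O$ and vanish on $E_m$. We use the same word in the half-space geometry \eqref{eq:chart}.

Let $w=w_m$ minimize $a[\,\cdot\,]$ among the functions equal to zero on $E_m$ and to one on the other electrodes. Put $\tu=U_{0,m}-u_0$. Both are solutions near $\overline E_m$. The maximum principle gives $w>0$ in $\Omega$ and $|\tu|\le C|I|w$. Let $\bar w(p,r)=\sup_{B_r(p)}w$.

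\begin{lemma}\label{lem:BH}
There is $\beta>0$ such that the following hold for $p\in\overline E_m$ and small $r$.
\begin{itemize}
\item[(i)] $\bar w(p,2r)\le C\bar w(p,r)$, $\int_{B_r(p)}|\nabla w|^2\asymp r^{n-2}\bar w(p,r)^2$, and $r^\beta[w]_{C^\beta(B_r(p))}\le C\bar w(p,r)$.
\item[(ii)] Near $E_m$, the functional $-a(w,\cdot)$ is a positive measure. Its mass in $B_r(p)$ is comparable to $r^{n-2}\bar w(p,r)$.
\item[(iii)] If $h$ is a solution in $B_r(p)$, then $h/w$ is H\"older continuous on $\overline\Omega\cap B_{cr}(p)$, and there
\[
\sup|h/w|+r^\beta[h/w]_{C^\beta}\le C\,\|\nabla h\|_{L^2(B_r(p))}\big/\|\nabla w\|_{L^2(B_r(p))}.
\]
If $h>0$, then also $\inf h/w\ge c\sup h/w$ on this set.
\item[(iv)] $\nabla w\in L^{2+\beta}$ near $E_m$.
\end{itemize}
The same holds for any positive solution in $B_{Cr}(p)$ in place of $w$. In the half-space geometry it holds at all scales, with constants depending only on $n$, the ellipticity and the Lipschitz constant of $\phi$.
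\end{lemma}

\begin{proof}
A bi-Lipschitz shear makes $\phi=0$. In polar coordinates in the $(x_1,x_n)$-plane, halving the angle is a bi-Lipschitz map onto a quarter-space. Reflect evenly across the image of the insulated face. Solutions then become solutions of a symmetric, uniformly elliptic equation in a half-space, with zero Dirichlet data. Away from the edge it suffices to flatten the boundary.

For this Dirichlet problem the assertions are standard. They are the De Giorgi and Carleson estimates, the comparison of a positive solution with its boundary measure, and the boundary Harnack principle \cite{CFMS}, \cite[Ch.~1]{Kenig}, combined with the Caccioppoli and Poincar\'e inequalities. In (iii), a sign-changing solution is first written as a difference of positive ones. Part (iv) is Meyers' estimate \cite{Meyers}.
\end{proof}

A \emph{partition at scale $r$} along a closed set $Z\subset\partial\Omega$ consists of a maximal $r$-separated set $\{p_i\}\subset Z$ and functions $\chi_i\ge0$ with
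\[
\supp\chi_i\subset B_{3r}(p_i),\qquad \chi_i\ge c\ \text{ on }B_r(p_i),\qquad |\nabla\chi_i|\le C/r .
\]
We require that $\eta_r=\sum_i\chi_i$ be at most one, and equal to one within distance $r$ of $Z$.

\subsection{Convergence result}

Let $\Phi_m(r)$ be the integral of $|\nabla w_m|^2$ over $\{\dist(\cdot,E_m)<r\}$.

\begin{theorem}\label{thm:rough}
Assume {\rm(L)}. For small $z_+$,
\[
\|R(z)-R_0\|\asymp\sum_m\Phi_m(z_m),\qquad \|\U-\U_0\|^2\le C|I|^2\sum_m\Phi_m(z_m).
\]
Moreover, $\Phi_m(r)\le Cr^{\beta'}$ for some $\beta'>0$.
\end{theorem}

\begin{proof}
Take a partition at scale $r=z_m$ along $\overline E_m$. By Lemma~\ref{lem:BH}(i),
\begin{equation}\label{eq:Phi}
\Phi_m(r)\asymp r^{n-2}\sum_i\bar w(p_i,r)^2 .
\end{equation}
Each ball $B_r(p_i)$ contains a part of $E_m$ of area at least $cr^{n-1}$. Hence Poincar\'e's inequality gives $\|\nabla(\eta_r\varphi_m)\|^2_{L^2}\le CB[\V]$. By Caccioppoli's inequality, the energy of $\tu$ on $\supp\eta_r$ is at most $C|I|^2\Phi_m(r)$. Since $\langle j,\pi_m\varphi_m\rangle=-a(\tu,\eta_r\varphi_m)$, the upper bounds follow from \eqref{eq:dual} and \eqref{eq:coer}.

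For the lower bound, choose $I$ so that $\tu=w_m$. Test with $\V=(-\varphi,0)$, where $\varphi=\sum_i\bar w(p_i,r)\chi_i$. Lemma~\ref{lem:BH}(ii) and \eqref{eq:Phi} give $\ell(\V)\ge c\Phi_m(r)$ and $B[\V]\le C\Phi_m(r)$. Thus $D(z)\ge c\Phi_m(z_m)$. The last claim follows from Lemma~\ref{lem:BH}(iv) and H\"older's inequality.
\end{proof}

\section{Regularity and convergence rates in the Dini setting}\label{sec:Dini}

Throughout this section we assume (L), (D) and $|I|\le1$. In a chart, the conductivity becomes a matrix $A$. Both $A$ and the density of surface measure have a Dini modulus $\omega$. After replacing $\omega(t)$ by $\sup_{t\le s\le1}(t/s)^{1/4}\omega(s)$, which is again Dini, we may assume that $t^{-1/4}\omega(t)$ is nonincreasing. Put $\omega^*(s)=\int_0^s\omega(t)\rd t/t$.

We use the classical boundary gradient estimate, see e.g.\ \cite{DEK}. It says that a solution in the unit half-ball which vanishes on the flat part is $C^1$ in the half-ball of radius $\frac12$. The size and the modulus of continuity of its gradient are controlled by its $L^2$ norm, the ellipticity and $\omega$. In particular, $j$ is a continuous function on each $E_m$, and $\langle j,\varphi\rangle=\sum_m\int_{E_m} j\varphi\rd S$ if $\varphi$ vanishes near the edges.

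The natural distance to the edge is
\[
\rho_m(x)=\min_{p\in\Sigma_m}|x-p|_p,\qquad |x|_p^2=\frac{x\cdot\sigma(p)^{-1}x}{\nu(p)\cdot\sigma(p)\nu(p)} .
\]
It is Lipschitz and comparable to $\dist(\cdot,\Sigma_m)$. For isotropic $\sigma$ it is the function in \eqref{eq:intro}. We also fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$.

\subsection{Regularity at the edge}

In this subsection $m$ is fixed and dropped from the notation. Let $d=\dist(\cdot,\Sigma)$ and
\[
\theta(p,r)=\frac1r\int_{B_r(p)}|\nabla w|^2\rd x\asymp r^{n-3}\bar w(p,r)^2,\qquad p\in\Sigma .
\]
By Lemma~\ref{lem:BH}, $\theta$ changes by a bounded factor if $r$ does, or if $p$ moves by $O(r)$. We use this freely.

In the geometry \eqref{eq:chart}, let $\tau$ be a vector with $\tau_n=0$. For compactly supported Lipschitz $\psi$, set
\[
T_\tau[g,h](\psi)=\int_{x_n>0}\big(\partial_\tau g\,A\nabla h\cdot\nabla\psi+\partial_\tau h\,A\nabla g\cdot\nabla\psi-(A\nabla g\cdot\nabla h)\,\partial_\tau\psi\big)\rd x,
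\]
and $T_\tau[h]=T_\tau[h,h]$. An \emph{entire solution} is a positive solution in the whole half-space, with $A$ constant, $\phi$ globally Lipschitz and $\phi(0)=0$. Its zero set is $\overline E$, by Harnack's inequality. Letting $r\to\infty$ in Lemma~\ref{lem:BH}(iii) shows that $A$ and $\phi$ determine it up to a factor.

\begin{lemma}\label{lem:compact}
Let $W_k$ be positive solutions in balls $B_{r_k}(0)$, $r_k\to\infty$, with $\int_{B_1}|\nabla W_k|^2\asymp1$. Suppose that the $\phi_k$ are uniformly Lipschitz with $\phi_k(0)=0$, and that the $A_k$ are uniformly elliptic and converge locally uniformly to a constant matrix. Then, along a subsequence, $\phi_k$ converges locally uniformly, and $W_k$ converges locally uniformly and in $H^1_{\rm loc}$ to an entire solution $W$. If $\psi_k\to\psi$ uniformly, with bounded gradients and supports, then $T_\tau[W_k](\psi_k)\to T_\tau[W](\psi)$.
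\end{lemma}

\begin{proof}
Lemma~\ref{lem:BH}(i) gives locally uniform and weak $H^1_{\rm loc}$ convergence. If $\varphi$ is a test function for the limit geometry and $t>0$, then $\varphi(\cdot+te_1)$ is one for all large $k$. So $W$ is a solution. The identity $\int\psi A_k\nabla W_k\cdot\nabla W_k=-\int W_kA_k\nabla W_k\cdot\nabla\psi$ gives strong convergence. This implies $W\neq0$ and the last claim.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $A$ be constant and let $W$ be an entire solution.
\begin{itemize}
\item[(a)] For every local solution $h$, $T_\tau[h]$ is a measure supported on $\Sigma$, and $T_{e_1}[h]\ge0$.
\item[(b)] $T_{e_1}[W](B_r(p))\ge cr^{-1}\int_{B_r(p)}|\nabla W|^2$ for all $p\in\Sigma$ and $r>0$.
\item[(c)] If $T_\tau[W]=0$, then $\partial_\tau W=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\psi\ge0$ be smooth, and let $\tau$ lie in the open cone of tangential vectors on which $\tau_1$ exceeds ${\rm Lip}(\phi)$ times the length of the $y$-component. For small $t\ge0$, the function $h(x+t\psi(x)\tau)$ vanishes on $E$ and agrees with $h$ outside $\supp\psi$. Its energy is therefore at least that of $h$. The derivative of this energy at $t=0$ is $T_\tau[h](\psi)$. So $T_\tau[h]$ is a positive measure for $\tau$ in the cone, and the cone spans all tangential directions. If $\psi$ vanishes near $\Sigma$, both signs of $t$ are allowed, and $T_\tau[h](\psi)=0$.

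Before proving (b) and (c), we show that $\partial_\tau W=0$ under the hypothesis
\begin{equation}\label{eq:star}
T_\tau[g,W](\psi)=0\quad\text{whenever $g$ is a solution near }\supp\psi .
\end{equation}
Let $\psi=\zeta(|\cdot|/r)$. Let $X$ be the space of $H^1$ functions that vanish on $E$ and outside $B_{3r}$, with the energy norm. The functional $g\mapsto T_\tau[g,W](\psi)$ on $X$ vanishes on functions supported in $B_r$. Its Riesz representative $h$ is thus a solution in $B_r$, and $\|\nabla h\|_{L^2}\le Cr^{-1}\|\nabla W\|_{L^2(B_{2r})}$.

Given $F\in C_c^\infty(B_r\cap\{x_n>0\})$, let $g\in X$ represent $\varphi\mapsto\int F\varphi$. Split $\psi=\psi_1+\psi_2$, where $\psi_1$ is supported so close to $\Sigma$ that it avoids $\supp F$, and $\psi_2$ vanishes near $\Sigma$. The part $\psi_1$ contributes nothing, by \eqref{eq:star}. On $\supp\psi_2$, both $g$ and $W$ are smooth up to the boundary. Testing their equations with $\psi_2\partial_\tau W$ and $\psi_2\partial_\tau g$ gives
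\[
\int Fh=T_\tau[g,W](\psi_2)=\int F\,\partial_\tau W .
\]
So $\partial_\tau W=h$ in $B_r$, and Lemma~\ref{lem:BH}(iii) yields $|\partial_\tau W|\le CW/r$ in $B_{cr}$. Now let $r\to\infty$.

(b) By (a), the form $T_{e_1}[\cdot,\cdot](\psi)$ is positive semidefinite on solutions if $\psi\ge0$. Hence $T_{e_1}[W]=0$ would imply \eqref{eq:star} for $\tau=e_1$, by the Cauchy--Schwarz inequality. Then $\partial_1W=0$, which is impossible because the zero set of $W$ is $\overline E$. If (b) failed, rescaling and Lemma~\ref{lem:compact} would give an entire solution with $T_{e_1}[W](B_1)=0$. Blowing it up at the origin, by the same lemma, would give one with $T_{e_1}[W]=0$.

(c) We verify \eqref{eq:star}. Take a partition at scale $r$ along $\Sigma$ and put $g_i=g-(g/W)(p_i)W$. By Lemma~\ref{lem:BH}(iii) and Caccioppoli's inequality, the $L^2$ norm of $\nabla g_i$ on $B_{3r}(p_i)$ is $O(r^\beta)$ times that of $\nabla W$. Summing over the balls that meet $\supp\psi$, we get from (a) and $T_\tau[W]=0$ that
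\[
|T_\tau[g,W](\psi)|=\Big|\sum_iT_\tau[g_i,W](\psi\chi_i)\Big|\le O(r^\beta)\sum_i\frac1r\int_{B_{3r}(p_i)}|\nabla W|^2 .
\]
The last sum is bounded by (b). Let $r\to0$.
\end{proof}

We return to variable coefficients. Fix finitely many charts such that every small ball centred on $\Sigma$ lies well inside one of them. Call $\psi$ a \emph{bump at $(p,s)$} if $\supp\psi\subset B_{2s}(p)$ and $|\psi|+s|\nabla\psi|\le C$.

\begin{proposition}\label{prop:measure}
There is a finite measure $\mu$ on $\Sigma$ with $\mu(B_s(p))\asymp\theta(p,s)$ for $p\in\Sigma$ and small $s$. In each chart there is a bounded tangential Borel field $\bb$, with $\bb\cdot e_1\ge c$, such that every bump at $(p,s)$ satisfies
\begin{equation}\label{eq:measure}
\Big|T_\tau[w](\psi)-\int\psi\,\tau\cdot\bb\rd\mu\Big|\le C\omega^*(s)\,\theta(p,s),\qquad|\tau|=1 .
\end{equation}
\end{proposition}

\begin{proof}
Write $T_\tau=T_\tau[w]$. It suffices to consider dyadic radii. For each $r$, take a partition at scale $r$ along $\Sigma$ and set $\mu_r=\sum_i\theta(p_i,r)\delta_{p_i}$. For small $r$,
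\begin{equation}\label{eq:pos}
|T_\tau(\chi_i)|\le C\theta(p_i,r),\qquad T_{e_1}(\chi_i)\ge c\,\theta(p_i,r).
\end{equation}
The first bound is immediate. If the second failed along a sequence $r\to0$, rescaling and Lemma~\ref{lem:compact} would contradict Lemma~\ref{lem:rigid}(a),(b).

Next suppose that $\supp\psi\subset B_r(x)$ and $B_{2r}(x)\cap\Sigma=\emptyset$. Let $h$ be the solution in $B_{2r}(x)$ for the frozen matrix $A(x)$ that agrees with $w$ outside this ball. Then $\|\nabla(h-w)\|_{L^2}\le C\omega(r)\|\nabla w\|_{L^2(B_{2r}(x))}$, and Lemma~\ref{lem:rigid}(a) applies to $h$. Hence
\begin{equation}\label{eq:freeze}
|T_\tau(\psi)|\le C\omega(r)\|\nabla\psi\|_\infty\int_{B_{2r}(x)}|\nabla w|^2 .
\end{equation}

Let $Q$ be the supremum of $\mu_r(B_s(p))/\theta(p,s)$ over $p\in\Sigma$ and $r_0\le r\le s\le s_0$. The ratio is at most $Cs/r$, so $Q<\infty$. By covering, $\mu_r(B_{Cs}(p))\le C'Q\theta(p,s)$ in this range.

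Let $\psi$ be a bump at $(p,s)$. The function $\psi(\eta_r-\eta_{r/2})$ is supported where $d\asymp r$, and $\psi(1-\eta_s)$ where $d\asymp s$. Split these functions into pieces to which \eqref{eq:freeze} applies, and sum over the scales. This gives
\[
|T_\tau(\psi)-T_\tau(\psi\eta_r)|\le C\omega^*(s)(1+Q)\theta(p,s).
\]
Since $(\psi-\psi(p_i))\chi_i$ has gradient $O(1/s)$, it follows that
\begin{equation}\label{eq:discrete}
\Big|T_\tau(\psi)-\sum_i\psi(p_i)T_\tau(\chi_i)\Big|\le C\Big(\omega^*(s)+\frac rs\Big)(1+Q)\,\theta(p,s).
\end{equation}
Take $\tau=e_1$ and $\psi\ge0$ with $\psi=1$ on $B_s(p)$. By \eqref{eq:pos} and $|T_\tau(\psi)|\le C\theta(p,s)$,
\[
\mu_r(B_s(p))/\theta(p,s)\le C+C\big(\omega^*(s_0)+r/s\big)Q .
\]
Fix $s_0$ and $\eps$ so small that $C(\omega^*(s_0)+\eps)\le\frac12$. Use the last bound if $r\le\eps s$, and the bound $Cs/r$ otherwise. Then $Q\le C/\eps+Q/2$, so $Q$ is bounded independently of $r_0$.

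Along a sequence $r\to0$, the measures $\mu_r$ converge weakly to some $\mu$ with $\mu(B_s(p))\le C\theta(p,s)$. By \eqref{eq:pos}, we may also assume that in each chart $\sum_iT_\tau(\chi_i)\delta_{p_i}$ converges to $\tau\cdot\bb\,\mu$, with $\bb$ as stated. Now \eqref{eq:discrete} gives \eqref{eq:measure}. Finally, apply \eqref{eq:measure} and \eqref{eq:pos} to a function $\chi_i$ at a scale comparable to $s$ that is supported in $B_s(p)$. This gives $\mu(B_s(p))\ge c\theta(p,s)$ for small $s$.
\end{proof}

\begin{proposition}\label{prop:flat}
For $\mu$-almost every $p\in\Sigma$ there are a chart centred at $p$ and numbers $c_0,c_1>0$, $\alpha\in\R$ with the following properties. At the origin, $A=c_0{\rm Id}$ and $\rd S=c_0\rd x_1\rd y$. As $r\to0$, with $\lambda_r^2=r^{3-n}\theta(p,r)$:
\begin{itemize}
\item[(i)] $E/r$ and its edge converge locally to $\{x_1>0\}$ and its edge, and $\rho(rx)/r\to(x_1^2+x_n^2)^{1/2}$ locally uniformly;
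\item[(ii)] $\mu(r\,\cdot)/\theta(p,r)$ converges weakly to $c_1\rd y$ on $\{x_1=x_n=0\}$;
\item[(iii)] $\tu(rx)/\lambda_r\to2\alpha\,{\rm Im}\sqrt{x_1+ix_n}$ in $H^1_{\rm loc}$, and $rj(rx)/\lambda_r\to\alpha x_1^{-1/2}$ locally uniformly on $\{x_1>0,\ x_n=0\}$.
\end{itemize}
The number $\alpha$ has the sign of $(\tu/w)(p)$.
\end{proposition}

\begin{proof}
Let $p=0$ be a Lebesgue point of $\bb$ with respect to $\mu$. Along a subsequence of any sequence $r\to0$, the functions $w(r\,\cdot)/\lambda_r$ tend to an entire solution $W$, and the measures in (ii) tend to some $\mu^\infty\ne0$. By \eqref{eq:measure},
\[
T_\tau[W]=\tau\cdot\bb(p)\,\mu^\infty .
\]
By Lemma~\ref{lem:rigid}(c), $W$ is invariant in all tangential directions orthogonal to $\bb(p)$. So are its zero set and $\mu^\infty$. The limit electrode is therefore the half-plane $\{x\cdot\bb(p)>0\}$. This determines $W$ up to a factor, which is fixed by the choice of $\lambda_r$. Hence $W$ and $\mu^\infty$ do not depend on the subsequence.

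Now compose the chart with a linear map, so that its differential $P$ at $p$ is an isometry from $|\cdot|_p$ to the Euclidean norm and the limit electrode is $\{x_1>0\}$. With $\sigma_\nu=\nu\cdot\sigma\nu$ at $p$, we have $P\sigma P^{\rm T}={\rm Id}/\sigma_\nu$ and $|P^{-\rm T}\nu|=\sigma_\nu$. This gives the claims at the origin with $c_0=1/(\sigma_\nu|\det P|)$, as well as (i) and (ii). In these coordinates $W$ is a positive multiple of ${\rm Im}\sqrt{x_1+ix_n}$. Finally, $\tu/w$ is continuous at $p$. Caccioppoli's inequality and the gradient estimate thus give (iii).
\end{proof}

We call such points \emph{flat}. To integrate over them, we define, for $p\in\Sigma$ and $d(x)\le s/2$,
\[
\Xi_{p,s}(x)=\zeta\Big(\frac{|x-p|}s\Big)\Big(\int_\Sigma\zeta\Big(\frac{|x-p'|}s\Big)^2\rd\mu(p')\Big)^{-1/2}.
\]
This function is supported in $\overline{B_{2s}(p)}$. By Proposition~\ref{prop:measure},
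\begin{equation}\label{eq:Xi}
\Xi_{p,s}^2+s^2|\nabla\Xi_{p,s}|^2\le\frac C{\theta(p,s)},\quad
\int\Xi_{p,s}^2\rd\mu(p)=1,\quad
\int|\nabla\Xi_{p,s}|^2\rd\mu(p)\le\frac C{s^2}.
\end{equation}
At a flat point, and for fixed $N$, Proposition~\ref{prop:flat}(ii) gives the uniform convergence
\begin{equation}\label{eq:Xilim}
(c_1\theta(p,r))^{1/2}\,\Xi_{p,Nr}(rx)\to\Xi(x),\qquad \int\Xi^2\rd y=1,\qquad\int|\nabla\Xi|^2\rd y\le\frac C{N^2},
\end{equation}
on $\{x_1^2+x_n^2\le cN^2\}$.

\begin{lemma}\label{lem:K}
There are symmetric operators $K_m\ge0$ on $\R^M_\diamond$ such that, for every bounded piecewise continuous $f$ with compact support in $(0,\infty)$,
\[
\lim_{r\to0}\int_{E_m}f(\rho_m/r)\,j^2\rd S=k_m\int_0^\infty f(t)\frac{\rd t}t,\qquad
k_m:=I\cdot K_mI=\int_{\Sigma_m}\frac{c_0\alpha^2}{c_1}\rd\mu .
\]
Each $K_m$ is nonzero, and $\sum_mK_m$ is positive definite.
\end{lemma}

\begin{proof}
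Fix a large $N$. By \eqref{eq:Xi}, the integral over $E_m$ equals
\[
\int_\Sigma\Big(\int_{E_m}\Xi_{p,Nr}^2\,f(\rho/r)\,j^2\rd S\Big)\rd\mu(p).
\]
On the support of the inner integrand, the gradient estimate gives $j^2\le Cr^{1-n}\theta(p,r)$. So the inner integral is bounded. At flat points it tends to $c_0\alpha^2c_1^{-1}\int f\rd t/t$, by Proposition~\ref{prop:flat} and \eqref{eq:Xilim}. Dominated convergence gives the limit, which is a quadratic form in $I$.

If $\tu=w_m$, then $\alpha>0$, so $K_m\neq0$. Given any $I\ne0$, choose $m$ with $U_{0,m}$ maximal. Then $\tu>0$ in $\Omega$, and Lemma~\ref{lem:BH}(iii) gives $\alpha>0$. Hence $k_m>0$.
\end{proof}

\subsection{The planar problem}

Let $F_L(t)=t^{-1/2}\zeta(t/L)$ for $t>0$, extended by zero. Define
\[
\Lambda(L)=\sup_\Psi\Big\{2\int_0^\infty F_L\Psi(t,0)\rd t-\int_{\R^2_+}|\nabla\Psi|^2\rd x-\int_0^\infty\Psi(t,0)^2\rd t\Big\},
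\]
where $\Psi\in H^1(\R^2_+)$ has bounded support.

\begin{lemma}\label{lem:WH}
With $\kappa=1/(4\ee^{1+\gamma})$, we have $\Lambda(L)-\int_\kappa^\infty F_L^2\rd t\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
For a given trace $\psi$, the infimum of the Dirichlet integral is $\frac1{2\pi}\int|\xi||\hat\psi|^2\rd\xi$. So $\Lambda(L)$ is the squared norm of a functional on the space of pairs $(|\xi|^{1/2}\hat\psi,\psi|_{(0,\infty)})$, a subspace of a product of $L^2$ spaces. This is the least squared norm of an extension:
\[
\Lambda(L)=\min_{g\in L^2(0,\infty)}\frac1{2\pi}\int_\R\Big(\frac{|\hat F_L-\hat g|^2}{|\xi|}+|\hat g|^2\Big)\rd\xi .
\]
We regard these transforms as boundary values at $s=i\xi$ of Laplace transforms. Then $\hat g$ ranges over the Hardy space $H^2$ of ${\rm Re}\,s>0$. Let
\[
G(s)=\exp\Big(\frac1\pi\int_0^\infty\frac{s\log(1+\xi)}{s^2+\xi^2}\rd\xi\Big)
\]
be the outer function with $|G(i\xi)|^2=1+|\xi|$. Completing the square, the integrand becomes
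\[
\frac{|\hat F_L|^2}{1+|\xi|}+|Y-X_L|^2,\qquad
Y=\frac{G\hat g-\hat F_L}{s^{1/2}},\qquad X_L=\frac{\hat F_L}{s^{1/2}}\Big(\frac1{\overline G}-1\Big).
\]

We have $|1-1/G|^2=2\,{\rm Re}(1-1/G)-|\xi|/(1+|\xi|)$ and $\log G(\eps)=O(\eps\log(1/\eps))$. Poisson's formula for the bounded function $1-1/G$ therefore gives
\[
\frac12\int_\R\frac{|1-1/G|^2}{\xi^2+\eps^2}\rd\xi
=\frac\pi\eps\log G(\eps)-\int_0^\infty\frac{\xi\rd\xi}{(1+\xi)(\xi^2+\eps^2)}+o(1).
\]
Letting $\eps\to0$ and using monotone convergence, we obtain
\begin{equation}\label{eq:one}
\frac12\int_\R\frac{|1-1/G|^2}{\xi^2}\rd\xi=\int_0^\infty\Big(\log(1+\xi)-\frac\xi{1+\xi}\Big)\frac{\rd\xi}{\xi^2}=1 .
\end{equation}
Write $F_1=t^{-1/2}\ee^{-t}+H$. Then $H\in W^{1,1}(\R)$, so
\begin{equation}\label{eq:Fhat}
\hat F_1=\sqrt\pi\,(1+s)^{-1/2}+O\big((1+|\xi|)^{-1}\big),\qquad \hat F_L(\xi)=L^{1/2}\hat F_1(L\xi).
\end{equation}
Hence $|\hat F_L|\le C|\xi|^{-1/2}$ and $\hat F_L\to\sqrt\pi s^{-1/2}$. By \eqref{eq:one} and dominated convergence, $X_L\to X=\sqrt\pi s^{-1}(1/\overline G-1)$ in $L^2$, and $\|X\|_{L^2}^2=2\pi$.

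By Smirnov's theorem \cite[Ch.~II]{Garnett}, a function of the class $N^+$ with boundary values in $L^2$ belongs to $H^2$. The algebra $N^+$ contains $H^2$, $H^\infty$, $G^{\pm1}$ and $s^{\pm1/2}$. It follows that the square integrable functions $Y$ above are exactly the elements of $H^2$. It also follows that $\overline X\in H^2$, so $X\perp H^2$. Consequently
\[
\Lambda(L)=\frac1{2\pi}\int_\R\frac{|\hat F_1|^2}{1+|\xi|/L}\rd\xi+1+o(1).
\]
Put $c_\zeta=\int_0^\infty(\zeta(t)^2-\ee^{-2t})\rd t/t$. By \eqref{eq:Fhat} and Parseval's identity for the terms containing $H$, the first term equals
\[
\int_0^\infty\frac{\rd\xi}{\sqrt{1+\xi^2}\,(1+\xi/L)}+c_\zeta+o(1)=\log(2L)+c_\zeta+o(1).
\]
On the other hand, $\int_\kappa^\infty F_L^2\rd t=\log(L/2\kappa)-\gamma+c_\zeta+o(1)$. The two expressions agree precisely for the stated $\kappa$.
\end{proof}

\subsection{Convergence rates}

Fix a large $L$ and put $\zeta_m=\zeta(\rho_m/(Lz_m))$. We split $\ell$ into a part near the edges and a part away from them:
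\[
\ell(\V)=\ell_L(\V)+\sum_m\int_{E_m}(1-\zeta_m)j\varphi_m\rd S,\qquad
\ell_L(\V)=\sum_m\langle j,\zeta_m\varphi_m\rangle .
\]
Below, $o(\cdot)$ refers to $z_+\to0$ with $L$ and $I$ fixed.

\begin{lemma}\label{lem:near}
$\|\ell_L\|_*^2=\Lambda(L)\sum_mz_mk_m+o(z_+)$.
\end{lemma}

\begin{proof}
\emph{Step 1: localization.} Make $\phi=0$ by a shear, and use polar coordinates $(r,\vartheta)$ in the $(x_1,x_n)$-plane. Then
\[
\int_0^\pi\varphi^2\rd\vartheta\le C\varphi^2|_{\vartheta=0}+C\int_0^\pi(\partial_\vartheta\varphi)^2\rd\vartheta .
\]
Integrating against $r(r+z_m)^{-2}\rd r\rd y$ gives, for a fixed small $r_1$, the Hardy inequality
\begin{equation}\label{eq:Hardy}
\sum_m\int_{\{\rho_m<r_1\}}\frac{\varphi_m^2}{(\rho_m+z_m)^2}\rd x\le CB[\V].
\end{equation}

Let $N$ be large compared with $L$, and $\eps=1/\log N$. Let $\varsigma(t)$ equal one for $t\le2L$, vanish for $t\ge\sqrt N$, and be affine in $\log t$ in between. For $p\in\Sigma_m$, put $\chi_p=\varsigma(\rho_m/z_m)\,\Xi_{p,Nz_m}$. Let $\mu$ now denote the sum of the edge measures. By \eqref{eq:Xi},
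\[
\int_{\Sigma_m}\chi_p^2\rd\mu(p)\le1,\qquad
\int_{\Sigma_m}|\nabla\chi_p|^2\rd\mu(p)\le\frac{C\eps^2}{(\rho_m+z_m)^2},
\]
and the first integral equals one on $\supp\zeta_m$. Define $P_p\V=(-\chi_p\varphi_m,0)$ and $\ell_p=\ell_L\circ P_p$. The product rule, the Cauchy--Schwarz inequality in $p$, and \eqref{eq:Hardy} give
\begin{equation}\label{eq:IMS}
\begin{split}
\int B[P_p\V]\rd\mu&\le(1+C\eps)B[\V],\\
B\Big[\int P_p\V_p\rd\mu\Big]&\le(1+C\eps)\int B[\V_p]\rd\mu ,
\end{split}
\end{equation}
for any continuous family $\V_p$. Since $\ell_L(\V)=\int\ell_p(P_p\V)\rd\mu$, the first inequality bounds $\|\ell_L\|_*$ from above. The second, with $\V_p$ the Riesz representative of $\ell_p$, bounds it from below. Thus
\begin{equation}\label{eq:sum}
\|\ell_L\|_*^2=(1+O(\eps))\int\|\ell_p\|_*^2\rd\mu(p).
\end{equation}

\emph{Step 2: blow-up.} We have $\ell_p(\V)=-a(\tu,\zeta_m\chi_p\varphi_m)$. On $\supp\chi_p$, the energy of $\tu$ is at most $C_Nz_m\theta(p,z_m)$. With \eqref{eq:Xi} and \eqref{eq:Hardy}, this gives $\|\ell_p\|_*^2\le C_Nz_m$. We claim that at a flat point
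\begin{equation}\label{eq:claim}
\|\ell_p\|_*^2/z_m\to c_0\alpha^2c_1^{-1}\Lambda_{N,p}.
\end{equation}
Here $\Lambda_{N,p}$ is the squared norm of the functional
\[
\varphi\mapsto\int_{\{x_n=0\}}F_L(x_1)\chi\varphi\rd x_1\rd y,\qquad \chi=\varsigma\big((x_1^2+x_n^2)^{1/2}\big)\,\Xi,
\]
on functions of bounded support, for the form $\int_{\{x_n>0\}}|\nabla\varphi|^2+\int_{\{x_n=0,\,x_1>0\}}\varphi^2$.

To see this, first restrict $\ell_p$ to pairs $(-\varphi,0)$ with $\varphi$ supported in the chart ball of radius $N'z_m$. Multiplying $\varphi_m$ by a logarithmic cut-off in $|x-p|$ and using \eqref{eq:Hardy}, we see that this changes its norm by a factor that tends to one as $N'\to\infty$, uniformly for small $z_+$.

Now fix $N'$ and rescale by $z_m$. The form $B$, divided by $c_0z_m^{n-2}$, converges in norm to the form above. Indeed, the coefficients converge uniformly, the electrodes converge in measure, and $H^1$ traces are integrable to a power greater than two. The rescaled functionals, after normalization, also converge in norm. Indeed, the rescaled $\nabla\tu$ converges strongly by Proposition~\ref{prop:flat}(iii), and the rescaled $\zeta_m\chi_p$ converges uniformly with bounded gradient by \eqref{eq:Xilim}. Hence the restricted norms converge. Collecting the scaling factors, with $\lambda_r^2r^{n-3}=\theta(p,r)$, and letting $N'\to\infty$ gives \eqref{eq:claim}.

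\emph{Step 3: reduction to the plane.} By \eqref{eq:Xilim}, $\int\chi^2\rd y\le1$, with equality where $x_1^2+x_n^2\le4L^2$. Also $\int|\nabla\chi|^2\rd y\le C\eps^2/(1+x_1^2+x_n^2)$. As in \eqref{eq:IMS}, the maps $\Psi\mapsto\chi\Psi$ and $\varphi\mapsto\int\chi\varphi\rd y$ between the planar and the $n$-dimensional spaces have norms at most $1+C\eps$. They carry the two functionals into each other. So $\Lambda_{N,p}=(1+O(\eps))\Lambda(L)$, uniformly in $p$.

Apply dominated convergence in \eqref{eq:sum}, recall the formula for $k_m$, and let $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:far}
There are $q_m\in H^1(\Omega)$, supported in $\{\rho_m\ge Lz_m/2\}$ and vanishing near the other electrodes, such that
\[
\|q_m-(1-\zeta_m)j\|^2_{L^2(E_m)}+z_m\|\nabla q_m\|^2_{L^2(\Omega)}\le CL^{-1/2}+o(1).
\]
\end{lemma}

\begin{proof}
Write $z=z_m$. Take a Whitney covering of $E_m\cap\{\rho_m\ge Lz\}$ by balls $B_{t_i}(x_i)$, with $x_i$ in this set and $t_i=c\dist(x_i,\Sigma_m)$. For small $c$, the balls $B_{4t_i}(x_i)$ have bounded overlap, avoid the other electrodes, and lie in flattening charts and in $\{\rho_m\ge Lz/2\}$. A subordinate partition of unity gives $(1-\zeta_m)j=\sum_ig_i$. Let $\Gamma_i=\sup_{B_{4t_i}(x_i)}|\nabla\tu|$. By the gradient estimate and Proposition~\ref{prop:measure},
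\begin{equation}\label{eq:Whitney}
\sum_{t\le t_i<2t}\Gamma_i^2t_i^{n-1}\le C\qquad\text{for every }t>0 .
\end{equation}

Fix $i$, drop it from the notation, and work in the chart. For a boundary point $x$ of $B_{2t}(x_i)$ and $s\le ct$, let
\[
X(s)^2=\inf_{\lambda\in\R}s^{-n}\int_{B_s(x)}|\nabla\tu-\lambda e_n|^2 .
\]
Comparison with the solution for frozen coefficients gives $X(\eps s)\le C\eps X(s)+C_\eps\omega(s)\Gamma$. Choose $\eps$ with $C\eps\le\eps^{1/2}$ and iterate. Since $s^{-1/4}\omega(s)$ is nonincreasing, we obtain
\[
X(s)\le C\Gamma\delta(s),\qquad \delta(s)=(s/t)^{1/2}+\omega(s).
\]

Let $\psi\in C_c^\infty(\R^{n-1})$ be radial, nonzero and of mean zero, and let $\psi_s=s^{1-n}\psi(\cdot/s)$. Test the equation for $\tu$ with an extension of a translate of $\psi_s$ to the half-space. Constant vector fields contribute nothing. Hence the convolution of $\psi_s$ with the flux density of $\tu$ is $O(\Gamma\delta(s))$. The function $g$ is this density times a bounded factor whose oscillation at scale $s$ is $O(\delta(s))$. Therefore $|g*\psi_s|\le C\Gamma\delta(s)$ for $s\le ct$. For larger $s$ we use $\|g*\psi_s\|_{L^2}^2\le C\Gamma^2t^{n-1}$. By Plancherel's theorem,
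\begin{align*}
\int\min(1,z|\xi|)\,|\hat g|^2\rd\xi&\le C\int_0^\infty\min(1,z/s)\,\|g*\psi_s\|_{L^2}^2\frac{\rd s}s\\
&\le C\Gamma^2t^{n-1}\big((z/t)^{1/2}+\omega(z)\omega^*(z)\big).
\end{align*}
If $q$ is the harmonic extension of the function with transform $\hat g/(1+z|\xi|)$, then the left side controls $\|q-g\|_{L^2(\R^{n-1})}^2+z\|\nabla q\|_{L^2}^2$. Multiply $q$ by a cut-off that equals one on $\supp g$ and is supported in $B_{2t}(x_i)$. This adds at most $C(z/t)\|g\|_{L^2}^2$ to the bound.

Let $q_m$ be the sum of these functions. The radii $t_i\ge cLz$ occupy $O(\log(1/z))$ dyadic ranges. Bounded overlap and \eqref{eq:Whitney} thus give the total bound $CL^{-1/2}+C\omega(z)\omega^*(z)\log(1/z)$. The second term tends to zero, because $\omega(z)\log(1/z)\le2\omega^*(\sqrt z)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Assume {\rm(L)} and {\rm(D)}. Let $\kappa=1/(4\ee^{1+\gamma})$, and let $K_m$ be as in Lemma~\ref{lem:K}. As $z_+\to0$, uniformly for $|I|\le1$ and with no restriction on the ratios of the $z_m$,
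\begin{align}
I\cdot(U-U_0)&=\sum_mz_m\int_{E_m\cap\{\rho_m>\kappa z_m\}}j^2\rd S+o(z_+),\label{eq:main1}\\
R(z)-R_0&=\sum_mz_m\log(1/z_m)\,K_m+o\big(z_+\log(1/z_+)\big),\label{eq:main2}\\
a[u-u_0]&=\sum_mz_m\,I\cdot K_mI+o(z_+).\label{eq:main3}
\end{align}
\end{theorem}

\begin{proof}
All terms are, or represent, quadratic forms on a finite-dimensional space. So it suffices to treat a fixed $I$. Let $\Q=(-\sum_mz_mq_m,0)$. Translating by $\Q$ in \eqref{eq:dual} gives
\[
D(z)=2\ell(\Q)-B[\Q]+\|\ell-B(\Q,\cdot)\|_*^2 .
\]
Put $\varrho_m=(1-\zeta_m)j-q_m$ on $E_m$. By Lemma~\ref{lem:far}, $\|\varrho_m\|_{L^2(E_m)}$ and $z_m^{1/2}\|\nabla q_m\|_{L^2}$ are at most $\delta:=CL^{-1/4}+o(1)$. Now
\begin{align*}
2\ell(\Q)-B[\Q]&=\sum_mz_m\int_{E_m}\big((1-\zeta_m^2)j^2-2\zeta_mj\varrho_m-\varrho_m^2\big)\rd S-\sum_mz_m^2a[q_m],\\
\ell(\V)-B(\Q,\V)&=\ell_L(\V)+\sum_m\Big(\int_{E_m}\varrho_m\varphi_m\rd S+z_ma(q_m,v)\Big).
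\end{align*}
The product $\zeta_m\varrho_m$ is supported in $\{Lz_m/2\le\rho_m\le2Lz_m\}$. There the $L^2$ norm of $j$ is bounded, by Lemma~\ref{lem:K}. The last sum defines a functional of norm $O(\delta z_+^{1/2})$. Since $\Lambda(L)=O(\log L)$, Lemma~\ref{lem:near} yields
\[
D(z)=\sum_mz_m\Big(\int_{E_m}(1-\zeta_m^2)j^2\rd S+k_m\Lambda(L)\Big)+O\big(z_+L^{-1/4}\sqrt{\log L}\big)+o(z_+).
\]
By Lemma~\ref{lem:K},
\[
\int_{E_m}(1-\zeta_m^2)j^2\rd S=\int_{E_m\cap\{\rho_m>\kappa z_m\}}j^2\rd S-k_m\int_\kappa^\infty F_L^2\rd t+o(1).
\]
Let first $z_+\to0$ and then $L\to\infty$. Lemma~\ref{lem:WH} gives \eqref{eq:main1}.

Summing Lemma~\ref{lem:K} over dyadic strips shows that the $m$th integral in \eqref{eq:main1} is $(k_m+o(1))\log(1/z_m)$. This proves \eqref{eq:main2}.

Finally, \eqref{eq:main1} and Lemma~\ref{lem:K} give, for fixed $t>0$,
\[
D(tz)-tD(z)=t\log(1/t)\sum_mz_mk_m+o(z_+).
\]
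By \eqref{eq:concave}, the quantity $\frac{t\log(1/t)}{1-t}\sum_mz_mk_m+o(z_+)$ is a lower bound for $a[u-u_0]$ if $t<1$, and an upper bound if $t>1$. Letting $t\to1$ proves \eqref{eq:main3}.
\end{proof}

\begin{corollary}\label{cor:rates}
Assume {\rm(L)} and {\rm(D)}. For all $I\in\R^M_\diamond$ and $z_+\le\frac12$,
\[
\|\U-\U_0\|\le C|I|\,z_+^{1/2},\qquad|U-U_0|\le C|I|\,z_+\log(1/z_+).
\]
For small $z_+$, the reverse inequalities hold for some $I\neq0$. They hold for every $I$ if the $z_m$ are comparable to each other, with constants depending on their ratios.
\end{corollary}

\begin{proof}
By \eqref{eq:coer} and \eqref{eq:dual}, we have $c\,a[u-u_0]\le\|\U-\U_0\|^2\le C(a[u-u_0]+z_+D(z))$. For small $z_+$, all claims follow from Theorem~\ref{thm:main} and the last assertion of Lemma~\ref{lem:K}. For the remaining $z_+$, use $\|\U\|+\|\U_0\|\le C|I|$.
\end{proof}

\section{Examples}\label{sec:ex}

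\subsection{An explicit formula}

Let $\Omega$ be the unit disc, $\sigma=1$ and $I=(1,-1)$. Let $E_1=\{\ee^{i\vartheta}:|\vartheta|<\vartheta_0\}$ and $E_2=-E_1$, where $0<\vartheta_0<\pi/2$. The Schwarz--Christoffel map onto a rectangle gives
\[
|j|=\frac1{2\mathsf K}\big(\sin^2\vartheta_0-\sin^2\vartheta\big)^{-1/2},
\]
where $\mathsf K$ is the complete elliptic integral of the first kind with modulus $\sin\vartheta_0$. By \eqref{eq:main1}, the contacts increase the measured resistance $U_1-U_2$ by
\[
\frac1{2\mathsf K^2\sin2\vartheta_0}\sum_{m=1}^2z_m\log\frac{4\ee^{1+\gamma}\sin2\vartheta_0}{z_m}+o(z_+).
\]

As a check on the constant $\kappa$, we may insert into \eqref{eq:main1} the classical densities of unit current for the segment $(-1,1)$ and for the unit disc, each in the boundary of a half-space. The results are
\[
\frac z{\pi^2}\Big(\log\frac8z+\gamma+1\Big)\qquad\text{and}\qquad\frac z{4\pi}\Big(\log\frac2z+\gamma+1\Big),
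\]
in agreement with \cite[Eq.~(3)]{GDBV}.

\subsection{The effect of roughness}

Let $n=2$ and $z_m=z$ for all $m$. Suppose that near an endpoint of $E_1$, in polar coordinates, $\Omega=\{0<\vartheta<\pi\}$, $E_1=\{\vartheta=0\}$ and
\[
\sigma=b(r)^{-1}e_r\otimes e_r+b(r)\,e_\vartheta\otimes e_\vartheta .
\]
Then $f(r)\sin(\vartheta/2)$ is a positive solution if $rf'=bf/2$. It is comparable to $w_1$ near the endpoint, by Lemma~\ref{lem:BH}(iii). Theorem~\ref{thm:rough} and \eqref{eq:Phi} give, for a small fixed $r_0$,
\[
\|R(z)-R_0\|\ge cf(z)^2+cz\int_z^{r_0}\frac{f(r)^2}{r^2}\rd r .
\]

If $b\in(0,1)$ is constant, the right side is at least $cz^b$. So the exponent in Theorem~\ref{thm:rough} can be arbitrarily small.

Next let $\omega$ be any concave modulus of continuity that is not Dini, and take $b=1-\omega$ near $r=0$. Then $\sigma$ has modulus $C\omega$, and
\[
f(r)^2/r=c\exp\int_r^{r_0}\omega(t)\frac{\rd t}t\to\infty\qquad\text{as }r\to0 .
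\]
Hence $\|R(z)-R_0\|/(z\log(1/z))\to\infty$. The Dini condition on $\sigma$ is therefore optimal among concave moduli of continuity.

Some smoothness of $\partial\Omega$ is needed as well. Let $\sigma=1$, and let $E_1$ end at a corner of angle $\vartheta_1\in(\pi,2\pi)$. The same argument, with the solution $r^{\pi/2\vartheta_1}\sin(\pi\vartheta/2\vartheta_1)$, gives $\|R(z)-R_0\|\ge cz^{\pi/\vartheta_1}$.

\section{Conclusions}\label{sec:con}

For Lipschitz electrodes and Dini continuous data, replacing the CEM by the SM causes an error of exact order $z^{1/2}$ in the potential and $z\log(1/z)$ in the measurements. Up to $o(z)$, the measurement error can be computed from the shunt solution alone, and corners of the electrodes require no separate correction. For rougher data the rate can be slower, and its order is given by Theorem~\ref{thm:rough}. We have not quantified the remainder $o(z)$, and we have not treated complex impedances or edges that are rougher than Lipschitz.

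\end{document}
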